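\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\Mean}{Mean}
\DeclareMathOperator*{\LMean}{LMean}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Po}{Po}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\ER}{Erd\H os--R\'enyi}

\title{Convergence Laws for First-Order Logic with Averaging:\\ A Classification of Edge Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

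\begin{document}
\maketitle

\begin{abstract}
Adam-Day, Benedikt and Larrauri extended first-order logic with global and local averages. They proved that all terms converge on \ER{} graphs with random node features when the edge probability $p$ is constant or equal to $c/n$. We give explicit conditions on $p=p(n)$ and the feature distribution for all terms to converge in distribution, and for all terms to converge in probability to constants. The conditions are necessary for every $p$. They are sufficient for every $p$ outside certain windows around $n^{-\alpha}$ and $1-n^{-\alpha}$, with $\alpha\in(0,1)$ rational, where first-order logic itself can fail to converge. In particular, convergence holds for $p=c\log n/n$ and for sublinear $p=cn^{-\beta}$, two cases that had been left open.
\end{abstract}

\section{Introduction}

Whether first-order sentences have limiting probabilities on the \ER{} graph depends on how the edge probability $p$ varies with $n$. They do for constant $p$ \cite{fagin,glebskii}, for $p=n^{-\alpha}$ with $\alpha$ irrational \cite{ss}, for $p=c/n$ \cite{lynch}, and at the thresholds of order $\log n/n$ \cite{ls,st}. They need not for $p=n^{-\alpha}$ with $\alpha\in(0,1)$ rational \cite{ss}.

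Adam-Day, Benedikt and Larrauri \cite{abl} raised the same question for a real-valued logic. Its terms read random node features and combine them by Lipschitz functions, suprema, averages over the whole graph, and averages over a neighborhood. They proved convergence for constant $p$ and for $p=c/n$, and left open the logarithmic, sublinear and irrational cases. Benedikt and Zhukovskii \cite{bz} have since settled $p=n^{-\alpha}$ with $\alpha$ irrational, for graphs without features.

In this paper we treat general sequences $p(n)$ and all feature distributions with bounded support. Theorem~\ref{thm:main} says that all terms converge exactly when certain explicit numerical sequences have limits, and it also determines when the limits of all terms are deterministic. It contains the convergence laws for this logic in \cite{abl,bz} and answers the three open cases.

The most delicate range is $p=\Theta(\log n/n)$. There the features around a few vertices deviate from their distribution by a constant amount, and a supremum of local averages finds these vertices. As a result the logic can measure $np/\log n$, so a first-order zero-one law does not imply convergence. There are also new thresholds, indexed by the measures of clopen subsets of the feature space. We show that all other large deviations can be perturbed into more likely ones, and so create no further thresholds.

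The classification has one gap. We do not decide convergence when $\min(p,1-p)=n^{-a/b+o(1)}$, with $0<a/b<1$, and $n^a\min(p,1-p)^b/\log n$ does not tend to infinity. Both outcomes occur there.

\paragraph{Organization}
Section~\ref{sec:related} covers related work and Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:main} states the classification and reduces its sufficiency part to two theorems, which are proved in Sections~\ref{sec:poly} and~\ref{sec:sparse}. Necessity is proved in Section~\ref{sec:nec}, and Section~\ref{sec:disc} discusses the gap. Counting arguments are deferred to the appendices.

\section{Related work}\label{sec:related}

The closest works are \cite{abl} and \cite{bz}. We take the logic from \cite{abl}, along with the idea of a pebble game in which averages are handled by couplings. The paper \cite{bz} also proves concentration for a language with summation, which we do not consider. Its graphs have no features, and its edge probabilities are constants or irrational powers of $n$. For terms without suprema, convergence is known for many growth rates \cite{abcf}. Koponen and Weitk\"amper \cite{kw} eliminate aggregates over a class of distributions that includes dense random graphs.

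For first-order logic, the analogue of our programme is due to \L uczak and Spencer \cite{ls}. They identified the thresholds $n(np)^se^{-knp}=\Theta(1)$, at which Spencer and Thoma \cite{st} described the limit probabilities. They also studied $p=n^{-\alpha+o(1)}$ for rational $\alpha$. Saldanha and Telles \cite{saldanha} treat logarithmico-exponential edge probabilities in very sparse hypergraphs. We claim no novelty for the purely first-order consequences of our theorem.

Several of our tools are adaptations. Section~\ref{sec:poly} uses the closures and safe extensions of Shelah and Spencer \cite{ss,strange}, and extension counts in the style of \cite{counting}. The local games of Section~\ref{sec:sparse} are averaging versions of the locality arguments in \cite{gaifman,lynch,strange}, and the axioms there follow the pattern of those in \cite{abl}. The main new ingredients are the choice of rounding in Lemma~\ref{lem:round}, the analysis of atypical vertices in Section~\ref{sec:proofsparse}, and the terms that witness necessity.

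\section{Preliminaries}\label{sec:prelims}

\paragraph{Conventions}
We write $N(u)$ for the set of neighbors of $u$. The ball $N_r(A)$ is the set of vertices within distance $r$ of $A$, or the subgraph it induces. For $x\in\R^m$ let $|x|=\sum_i|x_i|$ and $\hat x=x/|x|$. Then
\begin{equation}\label{eq:norm}
|\hat x-\hat y|\le 2|x-y|/|y|.
\end{equation}
``A.a.s.'' means with probability tending to one. A random quantity is $\omega(1)$ if it a.a.s.\ exceeds each constant. We use the convention $0^0=1$.

\paragraph{Random featured graphs}
Let $\D$ be a probability distribution on $\R^D$ with compact support $F$. In $\mathcal G_\D(n,p)$, each pair of the $n$ vertices is an edge with probability $p$, and each vertex $v$ has a feature $\chi(v)\sim\D$, all independently. Graphs without features correspond to $|F|=1$.

When $F$ is finite we call its points \emph{colors}, number them $1,\dots,m$, and write $q=(q_1,\dots,q_m)$ for their probabilities. The \emph{degree vector} $\deg(v)=(\deg_1(v),\dots,\deg_m(v))$ counts the neighbors of $v$ of each color. Isomorphisms and partial isomorphisms preserve colors.

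\paragraph{The logic}
Atomic terms are real constants, the coordinates of $\chi(u)$, and the indicators of $E(u,v)$ and of $u=v$. Terms are closed under Lipschitz functions $\R^l\to\R$ and under three aggregates:
\[
\sup_v\tau,\qquad \Mean_v\tau,\qquad \LMean_{vEu}\tau .
\]
These are the maximum over all vertices, the average over all vertices, and the average over $N(u)$. The last is $0$ if $N(u)$ is empty. The \emph{rank} of a term is its nesting depth of aggregates.

By induction, every term $\tau$ is bounded on graphs with features in $F$, and moving each feature by at most $\eps$ changes its value by $O_\tau(\eps)$. So products and minima of terms are terms, and every first-order formula has an indicator term. If $C$ is clopen in $F$, its indicator is Lipschitz on $F$. Hence such formulas may also use the predicate $\chi(u)\in C$.

The \emph{convergence law} holds if every closed term converges in distribution on $\mathcal G_\D(n,p)$. The \emph{strong law} holds if every closed term converges in probability to a constant.

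\paragraph{Background on random graphs}
The following facts are classical; see \cite{bollobas,jlr,lynch,hofstad}, and \cite{rv} for the balanced graphs needed in the last item. The colored versions follow by coloring vertices independently.

\begin{fact}\label{fact}
Let $F$ be finite.
\begin{enumerate}
\item[(a)] If $np=O(1)$ and $n(np)^s\to\infty$, each colored tree with $s$ edges occurs $\omega(1)$ times as a component.
\item[(b)] If $np\to0$, the graph is a.a.s.\ a forest with $n-o(n)$ isolated vertices. If also $n(np)^s\to\lambda<\infty$, then a.a.s.\ no component has more than $s$ edges. In that case the numbers of components isomorphic to the colored trees $T$ with $s$ edges tend to independent Poisson variables with means $\theta_T\lambda$, where $\theta_T>0$ is a constant.
\item[(c)] Let $np\to c\in(0,\infty)$ and fix $r$. The isomorphism type of the $r$-ball around the union of all cycles of length at most $2r+1$ converges in distribution to that of a finite random colored graph. The proportion of vertices with a given rooted $r$-ball converges in probability to its probability under a colored Poisson$(c)$ branching process.
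\item[(d)] If $np\to c\in[0,\infty]$, the probability of containing a triangle tends to $1-e^{-c^3/6}$. For each rational $\alpha\in(0,1)$ there is a graph whose containment has threshold $n^{-\alpha}$.
\end{enumerate}
\end{fact}

\section{The Classification}\label{sec:main}

Put $p_*=\min(p,1-p)$ and $d=np_*$. For an integer $s\ge0$ and a real $w\ge0$ define
\[
W_s=\{\D(C_0)+\dots+\D(C_s): C_0,\dots,C_s\text{ clopen in }F\},\qquad
\lambda_{w,s}=n\,d^{\,s}e^{-wd}.
\]
The sets $C_t$ may be empty or repeated. For connected $F$ we have $W_s=\{0,1,\dots,s+1\}$. In the conditions below, limits are taken in $[0,\infty]$.
\begin{enumerate}
\item[(C1)] The sequences $p$, $d$ and $\log(1+d)/\log n$ converge.
\item[(C2)] The sequence $\lambda_{w,s}$ converges for all $s\ge0$ and $w\in W_s$.
\item[(C3)] The sequence $d/\log n$ converges, or $|F|=1$, or $F$ is finite and $p\to1$.
\item[(C4)] The limit of $d$ and all the limits in (C2) belong to $\{0,\infty\}$.
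\end{enumerate}

\begin{definition}
The sequence $p$ is \emph{resonant} if there are coprime integers $0<a<b$ with $p_*=n^{-a/b+o(1)}$ and $\liminf n^ap_*^b/\log n<\infty$.
\end{definition}

\begin{theorem}[Classification]\label{thm:main}
Let $\D$ have compact support and let $p=p(n)\in[0,1]$.
\begin{enumerate}
\item[(i)] The convergence law implies (C1)--(C3), and the strong law implies (C1)--(C4).
\item[(ii)] If $p$ is not resonant, both converses hold.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\D$ have compact support.
\begin{enumerate}
\item[(a)] For $p=c\log n/n$ with $c>0$, the convergence law holds. The strong law holds if and only if $1/c$ is not the measure of a clopen subset of $F$.
\item[(b)] The convergence law holds for every non-resonant logarithmico-exponential function $p$. This includes $p=cn^{-\beta}$ for $\beta\ge1$ and for irrational $\beta\in(0,1)$.
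\item[(c)] Let $F$ be connected and $p$ non-resonant. The convergence law holds if and only if all first-order graph sentences have limiting probabilities, $p$ converges, and (C3) holds.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $\lambda_{w,s}=n^{1-cw}(c\log n)^s$, whose limit is finite and positive only when $s=0$ and $cw=1$. For (b), logarithmico-exponential functions are closed under the operations used in (C1)--(C3), and each has an extended real limit \cite{hardy}. For (c), once $p$ converges, Section~\ref{sec:nec} derives the rest of (C1) and (C2) from first-order sentences alone. These do not mention features when $F$ is connected.
\end{proof}

For example, $p=(3+(-1)^n)\log n/n$ obeys the strong law without features. With features uniform on $[0,1]$, it does not even obey the convergence law.

\subsection{Games}

Fix $0<\eta\le1$ and colored graphs $G$ and $H$. For a partial map $f$ write $f[v\mapsto v']=f\cup\{(v,v')\}$. Let $\mathcal F$ be a set of partial isomorphisms from $G$ to $H$. Sets $X\subseteq V(G)$ and $X'\subseteq V(H)$ are \emph{$\mathcal F$-coupled over $f$} if both are empty, or if their uniform distributions have a coupling $(v,v')$ with
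\[
\Pp\bigl(f[v\mapsto v']\in\mathcal F\bigr)\ge1-\eta .
\]
Let $\I_0$ be the set of all partial isomorphisms. Let $\I_{j+1}$ consist of the $f\in\I_0$ with the following properties.
\begin{description}
\item[(Sup)] Each $v\in V(G)$ has a $v'\in V(H)$ with $f[v\mapsto v']\in\I_j$, and vice versa.
\item[(Mean)] $V(G)$ and $V(H)$ are $\I_j$-coupled over $f$.
\item[(LMean)] For each $u\in\dom f$, the sets $N(u)$ and $N(f(u))$ are $\I_j$-coupled over $f$.
\end{description}
The \emph{reduced game} omits (LMean).

\begin{lemma}\label{lem:game}
If $\tau$ has rank at most $j$, $f\in\I_j$, and $\bar u$ lies in $\dom f$, then $|\tau^G(\bar u)-\tau^H(f\bar u)|\le C_\tau\eta$, where $C_\tau$ depends only on $\tau$ and $F$. The reduced game suffices for terms without $\LMean$.
\end{lemma}

\begin{proof}
Use induction on $\tau$. Atomic terms agree. A connective multiplies the error by a constant, and a supremum does not increase it. An average of a term bounded by $B$ adds at most $2B\eta$.
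\end{proof}

Call the model \emph{stable} if the following holds for all $k\ge1$, all $\eta$, and all sequences $n_l,n'_l\to\infty$: the random graphs $G$ and $H$ on $n_l$ and $n'_l$ vertices can be coupled so that a.a.s.\ $\I_k\ne\emptyset$. Call it \emph{strongly stable} if $G$ and $H$ can be taken independent.

By Lemma~\ref{lem:game}, stability makes the distributions of a closed term Cauchy in the L\'evy--Prokhorov metric, so it gives the convergence law. Under strong stability, two independent copies of the limit are almost surely equal, which gives the strong law.

\subsection{Reduction to finitely many colors}

Rounding the features changes terms very little, but it enlarges the sets $W_s$ and could destroy (C2). A generic rounding avoids this.

\begin{lemma}[Rounding]\label{lem:round}
Suppose that (C1) and (C2) hold and that $d/\log n$ converges. For each $\eps>0$, the features can be moved independently, each by less than $\eps$, so that their new distribution has finite support and satisfies (C2). If $\D$ satisfies (C4), so does the new distribution.
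\end{lemma}

\begin{proof}
Let $c=\lim d/\log n$. Cover $F$ by relatively open $\eps$-balls $U_1,\dots,U_m$ with distinct centers in $F$. Move a feature $x$ to the center of a uniformly chosen ball containing $x$. This gives positive probabilities $q_i^0$.

Join $i$ to $j$ when $U_i\cap U_j\ne\emptyset$. For each component $C$ of this graph, $U_C=\bigcup_{i\in C}U_i$ is clopen. If $i$ and $j$ are joined then $\D(U_i\cap U_j)>0$, so we can shift a little probability between them in either direction. Thus we can realize every $q$ near $q^0$ in the affine space
\[
\Bigl\{q:\ \sum_{i\in C}q_i=\D(U_C)\text{ for all }C\Bigr\}.
\]
Suppose $0<c<\infty$. If an integer vector $\nu$ is non-constant on some component, the equation $\sum_i\nu_iq_i=1/c$ defines a proper affine subset of this space. Choose $q$ outside these countably many subsets. For $c\in\{0,\infty\}$ take $q=q^0$.

The new set $W_s$ consists of the numbers $w=\sum_i\nu_iq_i$ with integers $0\le\nu_i\le s+1$. If $w=0$ or $d$ is bounded, then $\lambda_{w,s}$ is asymptotic to a positive constant times $\lambda_{0,s}$. Otherwise $\log\lambda_{w,s}=\log n-(w+o(1))d$, which tends to $\pm\infty$ unless $w=1/c$. In that last case $\nu$ has a constant value $\nu_C$ on each component $C$, so
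\[
w=\sum_{t=0}^{s}\D\Bigl(\bigcup_{C:\,\nu_C>t}U_C\Bigr)
\]
belongs to the original $W_s$.
\end{proof}

The next two sections prove the following results.

\begin{theorem}[Polynomial degrees]\label{thm:poly}
Let $F$ be finite. The model is strongly stable if $p$ converges and $p_*=n^{-o(1)}$. It is also strongly stable if $p=n^{-\alpha+o(1)}$ with $0<\alpha<1$ and $p$ is not resonant.
\end{theorem}

\begin{theorem}[Subpolynomial degrees]\label{thm:sparse}
Let $F$ be finite, let $np\le n^{o(1)}$, and assume (C1) and (C2). The model is stable for the reduced game. If $|F|=1$ or $d/\log n$ converges, it is stable for the full game. Under (C4) it is strongly stable in each case.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $F$ is infinite, (C3) allows us to apply Lemma~\ref{lem:round}. The rounded value of a term is uniformly within $O(\eps)$ of its true value. Both laws pass to such uniform limits, so we may assume that $F$ is finite.

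Let $\beta=\lim\log(1+d)/\log n$. If $\beta=1$, use Theorem~\ref{thm:poly}. Otherwise $p\to0$ or $p\to1$. If $p\to0$, use Theorem~\ref{thm:poly} when $\beta>0$ and Theorem~\ref{thm:sparse} when $\beta=0$.

If $p\to1$, then a.a.s.\ every vertex has $n-o(n)$ neighbors. Replacing $\LMean$ by $\Mean$ therefore changes any term by $o(1)$. The resulting term can be rewritten as an $\LMean$-free term about the complement graph, which has edge probability $p_*$. Apply the two theorems to the complement, where the reduced game is enough.
\end{proof}

\section{Convergence in Probability for Polynomial Degrees}\label{sec:poly}

We prove Theorem~\ref{thm:poly}. Fix $k$ and $\eta$.

\paragraph{The dense case}
Let $p\to p_0\in[0,1]$ and $p_*=n^{-o(1)}$. By Chernoff's bound, a.a.s.\ the following holds for all sets $X\subseteq A$ with $|A|\le k$ and all colors $i$. The number of vertices $v\notin A$ of color $i$ with $N(v)\cap A=X$ is
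\[
(1+o(1))\,q_i\,n\,p^{|X|}(1-p)^{|A\setminus X|}=n^{1-o(1)}.
\]
So every one-point extension of $A$ is realized. The frequencies of these extensions, among all vertices or among the neighbors of a given $u\in A$, tend to limits that depend only on $p_0$ and $q$. By induction on $j$, every partial isomorphism of size at most $k-j$ belongs to $\I_j$.

\paragraph{Closed sets}
Now let $p=n^{-\alpha+o(1)}$ be non-resonant, with $0<\alpha<1$. For vertex sets $A\subseteq B$ in a graph, let $e(B/A)$ count the edges inside $B$ that are not inside $A$. Put
\[
\delta(B/A)=|B\setminus A|-\alpha\, e(B/A).
\]
This quantity is additive along chains of sets. The pair $(A,B)$ is \emph{safe} if $\delta(C/A)\ge0$ whenever $A\subseteq C\subseteq B$. A set $A\subseteq V(G)$ is \emph{$t$-closed} if $\delta(Y/A)\ge0$ for all $Y\supseteq A$ with $|Y\setminus A|\le t$.

By the first moment method, for each fixed $t$ the empty set is a.a.s.\ $t$-closed. It follows that a.a.s.\ every set of at most $k$ vertices lies in a $t$-closed set of size at most a constant $\sigma(t)\ge k$. Indeed, enlarge the set repeatedly by a set $Y$ that violates closedness. Each step adds at most $t$ vertices and lowers $\delta(\cdot/\emptyset)$ by at least a positive constant depending on $t$ and $\alpha$. This quantity starts at most $k$ and is nonnegative on sets of bounded size, so the process stops after boundedly many steps.

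Let $B$ be a fixed colored graph, $A\subseteq B$, and $g:A\to V(G)$ an injection. An \emph{extension} of $g$ is an injection $B\to V(G)$ that extends $g$ and maps the edges not inside $A$ to edges. It is \emph{colored} if it preserves colors outside $A$. Appendix~\ref{app:ext} proves the next lemma, which is the only place where non-resonance is used.

\begin{lemma}\label{lem:ext}
For safe $(A,B)$ and $\eps>0$, a.a.s.\ every $g$ has at most $n^{\delta(B/A)+\eps}$ extensions and at least $n^{\delta(B/A)-\eps}$ colored extensions.
\end{lemma}

\begin{lemma}[Most extensions are generic]\label{lem:generic}
For safe $(A,B)$ and fixed $t$ there is $\eps>0$ such that a.a.s.\ the following holds. Whenever $g$ is an induced embedding with $(t+|B\setminus A|)$-closed image, all but at most $n^{\delta(B/A)-\eps}$ extensions of $g$ are induced embeddings with $t$-closed image.
\end{lemma}

\begin{proof}
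If an extension $g'$ fails, there is a set $Y\supseteq g'(B)$ with $|Y\setminus g'(B)|\le t$ and $\delta(Y/g(A))<\delta(B/A)$. Take $Y=g'(B)$ if $g'$ is not induced, and a witness of non-closedness otherwise. By the hypothesis on $g$, the pair $(g(A),Y)$ is safe. Such pairs have finitely many isomorphism types, so Lemma~\ref{lem:ext} gives the required bound on the number of sets $Y$. Each $Y$ accounts for boundedly many $g'$.
\end{proof}

\paragraph{The strategy}
Put $t_0=0$, $t_{j+1}=t_j+\sigma(t_j)$, and $\sigma^*=\max_{j<k}\sigma(t_j)$. Let $\mathcal F_j$ consist of the maps of size at most $k-j$ that extend to an isomorphism between $t_j$-closed sets of size at most $\sigma^*+k-j$. A.a.s.\ $\emptyset\in\mathcal F_k$. We show that a.a.s.\ $\mathcal F_j\subseteq\I_j$, by induction on $j$. Let $f\in\mathcal F_{j+1}$, with witness $g:A\to A'$.

\textbf{Supremum step.}
Given $v\in V(G)$, choose a $t_j$-closed set $B_0\supseteq\dom f\cup\{v\}$ of size at most $\sigma(t_j)$, and put $B=A\cup B_0$. The pair $(A,B)$ is safe because $A$ is $t_{j+1}$-closed. By Lemmas~\ref{lem:ext} and~\ref{lem:generic}, $g$ extends to an isomorphism $g'$ from $B$ onto a $t_j$-closed set $B'$.

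The set $B_0'=g'(B_0)$ is also $t_j$-closed. Indeed, if $Y\supseteq B_0'$ has at most $t_j$ further vertices, then
\[
\delta(Y/B_0')=\delta(Y/Y\cap B')+\delta(Y\cap B'/B_0')\ge\delta(Y\cup B'/B')+\delta(Y\cap B'/B_0')\ge0 .
\]
The last summand is nonnegative because it can be pulled back to $G$, where $B_0$ is $t_j$-closed. Thus $f[v\mapsto g'(v)]\in\mathcal F_j$. The other direction is symmetric.

\textbf{Mean steps.}
Add to $A$ one vertex that is adjacent to nothing, or only to a given $u\in\dom f$. Both pairs are safe, since $\alpha<1$. By Chernoff's bound, color $i$ has frequency $q_i+o(1)$ in $V(G)$ and in every neighborhood, and all degrees are $(1+o(1))np$. By Lemma~\ref{lem:generic}, all but an $o(1)$ fraction of the vertices $v$ in $V(G)$, respectively $N(u)$, have exactly the stated adjacencies to $A$ and make $A\cup\{v\}$ a $t_j$-closed set. The same holds in $H$. A coupling that matches colors therefore gives $f[v\mapsto v']\in\mathcal F_j$ with probability $1-o(1)$.

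All the events used concern $G$ and $H$ separately, so Theorem~\ref{thm:poly} follows. \qed

\section{Convergence in Distribution for Subpolynomial Degrees}\label{sec:sparse}

We now prove Theorem~\ref{thm:sparse}, so $d=np\le n^{o(1)}$. Fix $k$ and $\eta$, and put $R=2^k$. The plan is as follows.
\begin{itemize}
\item Section~\ref{sec:local} introduces a local game and a way to win it by comparing degree vectors.
\item Section~\ref{sec:model} gives axioms under which local strategies combine into a global one.
\item Section~\ref{sec:comb} counts configurations of atypical vertices.
\item Section~\ref{sec:proofsparse} verifies the axioms.
\end{itemize}
For the reduced game, omit all neighborhood couplings below.

\subsection{Local games}\label{sec:local}

Let $\Lc_0=\I_0$. Let $\Lc_{j+1}$ consist of the $f\in\Lc_j$ such that for all $u\in\dom f$:
\begin{itemize}
\item each $v\in N_{2^j}(u)$ has a $v'\in N_{2^j}(f(u))$ with $f[v\mapsto v']\in\Lc_j$, and vice versa;
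\item $N(u)$ and $N(f(u))$ are $\Lc_j$-coupled over $f$.
\end{itemize}
Write $v\approx_jv'$ if $\{(v,v')\}\in\Lc_j$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] $\Lc_j$ is closed under restriction.
\item[(b)] If $f,g\in\Lc_j$, their domains are at distance more than $2^j$, and so are their ranges, then $f\cup g\in\Lc_j$.
\item[(c)] Colored graphs with a distinguished $l$-tuple $\bar u$ can be divided into finitely many classes, determined by the rooted isomorphism type of $N_{2^j-1}(\bar u)$, so that the map between two tuples in the same class belongs to $\Lc_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an induction on $j$, and (a) is immediate. For (b), answer a move within the map near which it is made. A distance greater than $2^{j+1}$ remains greater than $2^j$ after the move.

For (c), start with atomic types. At level $j+1$ record the level-$j$ class of $\bar u$. For each entry $u_i$, also record the set of level-$j$ classes of $\bar uv$ with $v\in N_{2^j}(u_i)$, whether $u_i$ is isolated, and the distribution of the level-$j$ class of $\bar uv$ for uniform $v\in N(u_i)$. Round this distribution to a finite grid whose cells have total variation diameter at most $\eta$. All these data are determined by $N_{2^{j+1}-1}(\bar u)$.
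\end{proof}

By (c), there is a finite family $\mathcal T$ of rooted colored trees with the following property. If $j\le k$ and $N_{2^j}(v)$ is a tree, then for some $T\in\mathcal T$ we have $v\approx_jv'$ whenever $v'$ is the root of a component isomorphic to $T$.

Call $A$ \emph{$r$-tree-like} if $N_r(A)$ is obtained from the graph induced on $A$ by attaching disjoint trees, each meeting $A$ only in its root. Call two degree vectors $x,y$ \emph{$K$-alike} if $x=y$, or if both of the following hold:
\begin{itemize}
\item for each $i$, either $x_i=y_i$ or $\min(x_i,y_i)\ge K$;
\item $|\hat x-\hat y|\le\eta$.
\end{itemize}
The second requirement is dropped for the reduced game, and it is automatic when $m=1$. Vertices are alike if their degree vectors are.

\begin{lemma}[Gluing]\label{lem:glue}
Let $f:A\to A'$ be an isomorphism between $r$-tree-like sets in $G$ and $H$, and let $K\ge4(|A|+r)/\eta$. Suppose that $a$ and $f(a)$ are $K$-alike for all $a\in A$, and that every vertex of $N_r(A)\setminus A$ is $K$-alike to every vertex of $N_r(A')\setminus A'$. If $2^j\le r$, then $f\in\Lc_j$, and each $v\in N_{r-2^j}(A)$ satisfies $v\approx_jv'$ for some $v'\in N_{r-2^j}(A')$.
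\end{lemma}

\begin{proof}
Consider partial isomorphisms $g\supseteq f$ that preserve depth in the attached trees and whose domains are closed under taking parents. Let $e(g)=|g|-|f|$.

Suppose $e(g)<r$ and $u\in\dom g$. A neighbor of $u$ outside $\dom g$ is a child of $u$ and has no other neighbor in $\dom g$. The same holds at $g(u)$. So any two such new neighbors of equal color can be matched, giving another map of the same kind. For each color, $u$ and $g(u)$ have equally many neighbors inside the domain and the range respectively. Since they are alike and $K>|g|$, every new neighbor on either side has a partner.

We claim that $g\in\Lc_j$ whenever $e(g)\le r-2^j$. This is clear for $j=0$. Suppose $e(g)\le r-2^{j+1}$. To answer $v\in N_{2^j}(u)$, add the vertices of a shortest path from $u$ to $v$ one at a time. Then use induction and Lemma~\ref{lem:local}(a).

It remains to couple $N(u)$ with $N(g(u))$. If the degree vectors are equal, use a color-preserving bijection that agrees with $g$. Otherwise both degrees are at least $K$. Couple the neighborhoods so that the colors differ with probability at most $\eta/2$. The probability of hitting the domain or range of $g$ is at most $2|g|/K\le\eta/2$. This proves the claim.

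For the last assertion, extend $f$ along the path from $A$ to $v$ and restrict to $v$.
\end{proof}

\subsection{Model-theoretic part}\label{sec:model}

\begin{proposition}\label{prop:axioms}
Let $f_0\in\Lc_k$ and $h=|f_0|+k$. Then $f_0\in\I_k$ provided that the following axioms hold.
\begin{enumerate}
\item[(A1)] If $j<k$ and $v\in V(G)$ is at distance more than $2^j$ from $\dom f_0$, there are $h$ vertices $v'$ of $H$ with $v\approx_jv'$, at pairwise distances more than $2R$. The same holds with $G$ and $H$ exchanged.
\item[(A2)] Uniform vertices of $G$ and $H$ can be coupled so that $v\approx_kv'$ with probability at least $1-\eta/2$.
\item[(A3)] In both graphs, the $R$-ball of any vertex contains at most an $\eta/(4h)$ fraction of the vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
We show by induction on $j\le k$ that every $f\in\Lc_j$ with $f\supseteq f_0$ and $|f|\le h-j$ belongs to $\I_j$. Consider such an $f$ at level $j+1$.

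The local game supplies (LMean). It also supplies (Sup) for vertices within distance $2^j$ of $\dom f$. For any other $v$, one of the $h$ vertices in (A1) is at distance more than $R$ from the range of $f$, because $|f|<h$. Lemma~\ref{lem:local}(b) allows us to add this pair to $f$. For (Mean), take the coupling in (A2) and discard the pairs with an entry within distance $R$ of the domain or range of $f$. By (A3) we lose probability at most $\eta/2$, and Lemma~\ref{lem:local}(b) applies to the remaining pairs.
\end{proof}

A.a.s.\ the maximum degree is $O(d+\log n)=n^{o(1)}$. So (A3) holds a.a.s.\ whenever $|f_0|$ is bounded in probability.

\subsection{Combinatorial part}\label{sec:comb}

In this subsection $d\to\infty$ and $d\le n^{o(1)}$. We condition on a coloring whose classes have sizes $q_in+O(n^{2/3})$, as holds a.a.s. Put $\varphi(t)=t\log t-t+1$ and
\[
J(y)=\sum_i q_i\,\varphi(y_i/q_i)\qquad\text{for }y\in[0,\infty)^m .
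\]
This is the Poisson rate function. It is continuous, convex and nonnegative.

Fix $0<\gamma\le1/2$. A vertex is \emph{central} if $|\deg_i(v)-q_id|\le\gamma q_id/2$ for all $i$. It is \emph{good} if $\deg_i(v)\in\Gamma_i$ for all $i$, and \emph{bad} otherwise. Here we allow either of two choices:
\[
\Gamma_i=[(1-\gamma)q_id,\,(1+\gamma)q_id]\quad\text{(fine)},\qquad
\Gamma_i=[K,\infty)\quad\text{(coarse)},
\]
where $K$ is a constant. For large $n$, central vertices are good, and bad vertices satisfy
\begin{equation}\label{eq:kappa}
J(\deg(v)/d)\ge\kappa:=\min_iq_i\cdot\min\{\varphi(1-\gamma),\varphi(1+\gamma)\}>0 .
\end{equation}
The next two lemmas are proved in Appendices~\ref{app:typical} and~\ref{app:patterns}.

\begin{lemma}\label{lem:typical}
For every constant $\ell$, the following hold a.a.s.
\begin{enumerate}
\item[(a)] No connected subgraph on at most $\ell$ vertices contains two cycles, or a cycle and a non-central vertex.
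\item[(b)] For all but $o(n)$ vertices $v$, the ball $N_\ell(v)$ is a tree of central vertices.
\item[(c)] Every colored cycle of length at most $\ell$ has $\omega(1)$ copies.
\item[(d)] If $d\ge c_0\log n$ for a constant $c_0>0$, then all degrees are $O(d)$, and every induced tree $A$ on at most $\ell$ vertices satisfies $\sum_{a\in A}J(\deg(a)/d)\le1/c_0+o(1)$.
\end{enumerate}
\end{lemma}

\begin{definition}[Patterns]
A \emph{pattern} $P$ consists of a fixed colored tree $T$, a fixed set of \emph{pinned} pairs $(a,i)$ with $a\in T$ and $i$ a color, and for each pinned pair an integer $x_{a,i}$ with $\deg^T_i(a)\le x_{a,i}=O(d)$. We require every leaf $a$ to have a pinned value with $|x_{a,i}-q_id|>\gamma q_id/2$. The vertex of a one-vertex tree counts as a leaf. The pattern is \emph{bounded} if its pinned values are constants with $x_{a,i}\notin\Gamma_i$.

A \emph{copy} of $P$ is a vertex set $A$ that induces $T$ in such a way that $\deg_i(a)=x_{a,i}$ for pinned pairs and $\deg_i(a)\in\Gamma_i$ for the other pairs. The copy is \emph{$\rho$-clean} if it is $\rho$-tree-like and all vertices of $N_\rho(A)\setminus A$ are central. We write $\mu(P)$ for the expected number of copies.
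\end{definition}

\begin{lemma}[Counting patterns]\label{lem:patterns}
Consider patterns on at most $L$ vertices, and fix $\rho>L$. ``Clean'' means $\rho$-clean.
\begin{enumerate}
\item[(a)] We have
\[
\mu(P)=\Theta\Bigl(nd^{|T|-1}\prod_{(a,i)\text{ pinned}}\Pp\bigl(\Po(q_id)=x_{a,i}-\deg_i^T(a)\bigr)\Bigr).
\]
If $P$ is bounded, then $\mu(P)\sim\theta_P\lambda_{w,s}$ for a constant $\theta_P>0$, where
\[
w=\sum_{(a,i)\text{ pinned}}q_i\in W_s,\qquad s=|T|-1+\sum_{(a,i)\text{ pinned}}\bigl(x_{a,i}-\deg^T_i(a)\bigr).
\]
\item[(b)] Distinct clean copies, of the same or different patterns, are at distance more than $\rho-L$.
\item[(c)] The expected number of copies that are not clean is $o(\mu(P))$. If $\mu(P)\to\infty$, there are $\omega(1)$ clean copies. For finitely many non-isomorphic bounded patterns whose means $\mu(P)$ have finite limits, the numbers of clean copies tend to independent Poisson variables with those limits as means.
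\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:sparse}}\label{sec:proofsparse}

We couple $G$ and $H$ and find a map $f_0$, of size bounded in probability, for which (A1) and (A2) hold a.a.s. We check (A1) in one direction, the other being symmetric. We repeatedly use that discrete random variables with the same limit distribution can be coupled to agree a.a.s.

\paragraph{The case $d\to0$}
Suppose first that some $\lambda_{0,s}=nd^s$ has a finite limit, and take the least such $s$. By Fact~\ref{fact}(b), we can couple the graphs so that their unions of $s$-edge components are a.a.s.\ isomorphic. Let $f_0$ be an isomorphism. Every other component has fewer than $s$ edges, and so occurs $\omega(1)$ times in the other graph by Fact~\ref{fact}(a). This gives (A1).

If there is no such $s$, take $f_0=\emptyset$. Every tree in $\mathcal T$ occurs $\omega(1)$ times as a component, which again gives (A1). In both cases (A2) holds because almost all vertices are isolated. Under (C4), $f_0$ is a.a.s.\ empty and the graphs may be independent.

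\paragraph{The case $d\to c\in(0,\infty)$}
By Fact~\ref{fact}(c), we can couple the graphs so that the $R$-balls around their cycles of length at most $2R+1$ are a.a.s.\ isomorphic. Let $f_0$ be the restriction of an isomorphism to these cycles. Then $f_0\in\Lc_k$ by Lemma~\ref{lem:local}(c). If $v$ is at distance more than $2^j$ from $\dom f_0$, then $N_{2^j}(v)$ is a tree. So (A1) follows from Fact~\ref{fact}(a) and the choice of $\mathcal T$. Axiom (A2) follows from Fact~\ref{fact}(c).

\paragraph{The case $d\to\infty$: choice of constants}
Let $c=\liminf d/\log n$. If $c=0$, then $d/\log n\to0$. Indeed, each $\lambda_{s+1,s}$ tends to infinity along a subsequence, hence along the whole sequence by (C2). This forces $\limsup d/\log n\le1/(s+1)$ for every $s$.

Use the fine choice of $\Gamma_i$ if $d/\log n$ converges, and the coarse choice otherwise. In the coarse case $c>0$, and either $m=1$ or the game is reduced, so the second requirement for being alike can be ignored.

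Put $\gamma=\eta/5$. If $c>0$, fix $0<c_0<c$ and put $M=\lfloor1/(c_0\kappa)\rfloor+1$. If $c=0$, put $M=1$. Then set
\[
L=4RM+1,\qquad \rho=L+4R,\qquad K=\lceil4(L+2R)/\eta\rceil,\qquad K_1=\lceil8mK/\eta\rceil .
\]
From now on ``alike'' means $K$-alike, and ``clean'' means $\rho$-clean. The notions of Section~\ref{sec:comb} are defined in each graph using its own value of $d$. By \eqref{eq:norm}, any two good vertices are alike for large $n$.

\paragraph{Vertices with no bad vertex nearby}
Suppose that $N_{2^j}(v)$ is a tree of good vertices, where $j\le k$. Lemma~\ref{lem:glue} with $A=\{v\}$ gives $v\approx_jv'$ for every $v'$ of the same color with the same property. By Lemma~\ref{lem:typical}(b), all but $o(n)$ vertices have this property. This gives (A2). Since balls have size $n^{o(1)}$, it also gives (A1) for such $v$.

Suppose next that $N_{2^j}(v)$ contains a cycle. Then it contains a cycle $A$ of length at most $2R+1$. By Lemma~\ref{lem:typical}(a) and (c), this cycle is induced and $2R$-tree-like, and all vertices of $N_{2R}(A)$ are good. It has $\omega(1)$ copies in $H$ with the same properties, at pairwise distances more than $4R$. Lemma~\ref{lem:glue} with $r=2R$ gives (A1) for $v$.

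It remains to treat the vertices $v$ for which $N_{2^j}(v)$ is a tree containing a bad vertex.

If $c=0$, take $f_0=\emptyset$. Regard a tree in $\mathcal T$ with $s$ edges as a pattern with every pair pinned at its degree in the tree. Its copies are components, and its mean is $\Theta(\lambda_{s+1,s})\to\infty$. So Lemma~\ref{lem:patterns}(c) gives (A1). If $c=\infty$, there are no bad vertices, by \eqref{eq:kappa} and Lemma~\ref{lem:typical}(d), and we again take $f_0=\emptyset$. Assume from now on that $0<c<\infty$.

\paragraph{Clusters}
Link two bad vertices if their distance is at most $4R$, and call the resulting components \emph{clusters}. A cluster has at most $M$ vertices. Otherwise some connected set of at most $L$ vertices contains $M+1$ bad ones. This set induces a tree by Lemma~\ref{lem:typical}(a), contradicting \eqref{eq:kappa} and Lemma~\ref{lem:typical}(d).

By Lemma~\ref{lem:typical}(a), the ball of any fixed radius around a cluster is a tree. The \emph{hull} of the cluster is the smallest subtree $A$ of such a ball that contains the cluster. It is a union of paths of length at most $4R$ between vertices of the cluster. So $|A|\le L$, the leaves of $A$ are bad, and $A$ is $2R$-tree-like. Every vertex of $N_{2R}(A)$ is within distance $4R$ of the cluster, so all vertices of $N_{2R}(A)\setminus A$ are good.

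By Lemma~\ref{lem:glue} and Lemma~\ref{lem:patterns}(b), axiom (A1) now follows from this statement:
\begin{quote}
$(*)$ For every hull $A$ not contained in $\dom f_0$, there is a pattern with $\omega(1)$ clean copies in $H$, each isomorphic to $A$ by a map that matches alike vertices. These patterns come from a fixed finite list.
\end{quote}

For a degree vector $x$, let $S(x)=\{i:x_i\ge K\}$, except that in the fine case we put $S(x)=\emptyset$ when $|x|<K_1$. Call a vertex with degree vector $x$ \emph{regular} if $x_i\in\Gamma_i$ for all $i\in S(x)$. Good vertices are regular, and in the coarse case every vertex is regular.

\paragraph{Regular hulls}
Suppose that all vertices of a hull are regular. Pin each pair $(a,i)$ with $i\notin S(\deg(a))$ at its actual value. Each leaf is bad and regular, so it has a pinned pair. The hull is thus a copy of a bounded pattern on at most $L$ vertices with pinned values below $K_1$. Let $\mathcal P$ be the finite set of all such patterns, up to isomorphism.

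Corresponding vertices in two copies of a bounded pattern are alike. If all colors at the vertex are pinned, the degree vectors are equal. Otherwise let $S$ be the set of unpinned colors, and let $q^S$ be $q$ with its entries outside $S$ replaced by zero. In the fine case, \eqref{eq:norm} shows that both normalized degree vectors are within $2\gamma+o(1)$ of $q^S/|q^S|$.

By (C2) and Lemma~\ref{lem:patterns}(a), each $P\in\mathcal P$ has a limit $\lim\mu(P)\in[0,\infty]$. If the limit is $0$, then a.a.s.\ $P$ has no copy. If it is $\infty$, then $(*)$ holds for the hulls that are copies of $P$.

For the remaining patterns, Lemma~\ref{lem:patterns}(c) shows that a.a.s.\ all copies are clean and that their numbers have a joint Poisson limit. Couple $G$ and $H$ so that these numbers a.a.s.\ agree. Let $f_0$ be a union of isomorphisms that pair off these copies. Then $f_0\in\Lc_k$ by Lemmas~\ref{lem:glue}, \ref{lem:patterns}(b) and~\ref{lem:local}(b). Under (C4) no such patterns remain, so $f_0=\emptyset$ and the graphs may be independent.

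\paragraph{Irregular hulls}
Now let the hull $A$ contain an irregular vertex. Then we are in the fine case, so $d/\log n\to c$. Lemma~\ref{lem:typical}(d), with $c_0$ arbitrarily close to $c$, gives
\begin{equation}\label{eq:cost}
\sum_{a\in A}J(\deg(a)/d)\le1/c+o(1).
\end{equation}
We change the degree vectors so that this sum drops by a constant while the vertices stay alike.

Let $q_{\min}=\min_iq_i$ and $\xi=\eta q_{\min}/24$. Take $a\in A$, and put $x=\deg(a)$ and $S=S(x)$. Let $y_i=x_i/d$ for $i\in S$, and $y_i=0$ otherwise. Then $J(y)=J(x/d)+o(1)$. If $S=\emptyset$, put $y''=0$. Otherwise $|x|\ge K_1$, so $|\hat x-\hat y|\le2mK/K_1\le\eta/4$, and we proceed in three steps.

\textbf{Scaling.}
Let $y^*=y\cdot\max\{1,\,q_{\min}/(2|y|)\}$. This does not change the normalized vector. If $y^*\ne y$, then $y^*_i\le q_i/2$ for all $i$. Since $\varphi$ decreases on $[0,1]$, we have $J(y^*)\le J(y)$. If $a$ is irregular, then some $i\in S$ still has $|y^*_i/q_i-1|\ge\gamma$. Hence
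\[
J(y^*)-J(q^S)=\sum_{i\in S}q_i\,\varphi(y_i^*/q_i)
\]
is always nonnegative, and is at least $\kappa$ if $a$ is irregular.

\textbf{Mixing.}
Let $y'=(1-\xi)y^*+\xi q^S$. By convexity, $J(y')\le J(y^*)$, and $J(y')\le J(y^*)-\xi\kappa$ if $a$ is irregular. Since $|y^*|\ge q_{\min}/2$, inequality \eqref{eq:norm} shows that the normalized vector moves by at most $2\xi(1+2/q_{\min})\le\eta/4$. For $i\in S$, the deviation $y^*_i/q_i-1$ is multiplied by $1-\xi\ge23/24$.

\textbf{Rounding.}
Round the entries of $y'$ up to multiples of a constant $\zeta>0$, obtaining $y''$. The vectors $y'$ lie in a fixed bounded set and have norm bounded away from zero. So we can choose $\zeta$ such that rounding raises $J$ by at most $\xi\kappa/(4L)$ and moves the normalized vector by at most $\eta/4$. We can also ensure that each irregular vertex keeps a color $i\in S$ with $|y''_i/q_i-1|\ge3\gamma/4$.

Define a pattern on the colored tree $A$ by pinning $(a,i)$ at $\lfloor y_i''d\rfloor$ for $i\in S$, and at $x_i$ for $i\notin S$. Here $y''$ and $x_i$ are held fixed as $d$ varies. Each leaf is bad, so it is irregular or has a color outside $S$. The requirement on leaves therefore holds. Only finitely many patterns arise in this way.

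For $i\in S$ we have $y_i''\ge\xi q_i$, so the new value is at least $K$ for large $n$. The normalized degree vector has moved by at most $3\eta/4+o(1)$ in total. Hence each vertex of a copy is alike to the corresponding vertex of $A$.

Finally, \eqref{eq:cost} gives $\sum_aJ(y''(a))\le1/c-\xi\kappa/2$ for large $n$. By Lemma~\ref{lem:patterns}(a) and Stirling's formula, the pattern has mean
\[
n\exp\Bigl(-d\sum_aJ(y''(a))+o(d)\Bigr)\ge n^{c\xi\kappa/2+o(1)} .
\]
This holds in $H$ as well, because the limit $c$ is the same there. Lemma~\ref{lem:patterns}(c) now gives $(*)$, and Theorem~\ref{thm:sparse} is proved. \qed

\section{The Conditions are Necessary}\label{sec:nec}

We prove Theorem~\ref{thm:main}(i). Assume the convergence law.

The term $\Mean_u\Mean_vE(u,v)$ is a.a.s.\ $p+o(1)$, so $p$ converges. If its limit lies in $(0,1)$, then (C1)--(C4) all hold. If $p\to1$, we pass to the complement graph, where every $\LMean$-free term still converges. So assume $p\to0$. We use $\LMean$ only in the last step, which is not needed after complementation.

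Say that a sentence \emph{measures} a sequence if there is a strictly increasing $\psi:[0,\infty]\to[0,1]$, with $\psi(0)=0$ and $\psi(\infty)=1$, such that the probability of the sentence tends to $\psi(\lambda)$ along every subsequence on which the sequence tends to $\lambda$. A measured sequence must converge. Under the strong law its limit must be $0$ or $\infty$. Thus (C4) will follow along with (C1) and (C2).

\paragraph{Condition (C1)}
By Fact~\ref{fact}(d), containing a triangle measures $d$. Suppose that $\log(1+d)/\log n$ has limit points $\beta_1<\beta_2$. Take a rational $\beta$ strictly between them and a graph with threshold $n^{\beta-1}$. The probability of containing this graph has limit points $0$ and $1$, a contradiction.

\paragraph{Condition (C2)}
We always have $\lambda_{0,0}\to\infty$. If $d\to0$, then $\lambda_{w,s}\sim nd^s$. For $s\ge1$ this is measured by the existence of a component that is a path with $s$ edges. If $d$ has a finite positive limit, every $\lambda_{w,s}$ tends to infinity.

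Let $d\to\infty$. Then $\lambda_{0,s}\to\infty$. If $d\ge n^{\Omega(1)}$, then $\lambda_{w,s}\to0$ for all $w>0$. So by (C1) we may assume that $d=n^{o(1)}$ and $w=\D(C_1)+\dots+\D(C_\ell)$, where $1\le\ell\le s+1$ and the $C_t$ are nonempty and clopen.

Use as colors the atoms of the Boolean algebra generated by the $C_t$, and make the coarse choice with $K=s+3$. Take a colored path $a_1,\dots,a_\ell$. For each color $i\subseteq C_t$, pin $(a_t,i)$ at the number of neighbors of color $i$ that $a_t$ has on the path. Then increase one pinned value by $s-\ell+1$. This is a bounded pattern $P$ with $\mu(P)\sim\theta_P\lambda_{w,s}$. The existence of a copy is first-order in the clopen predicates. By Lemma~\ref{lem:patterns}, it measures $\lambda_{w,s}$, with $\psi(\lambda)=1-e^{-\theta_P\lambda}$.

\paragraph{Condition (C3)}
Suppose that $d/\log n$ does not converge. By (C1), $d\to\infty$ and $d=n^{o(1)}$. There are constants $0<c<c'$, a \emph{sparse} subsequence with $d\le c\log n$, and a \emph{dense} subsequence with $d\ge c'\log n$. Put $\eps=1/c-1/c'$. Every number in $(0,\eps)$ has an integer multiple in $(1/c',1/c)$.

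\textbf{Infinite support.}
Choose $z\in F$ with $\D(\{z\})<\min(1,\eps)$. Let $U_r$ be the open ball of radius $r$ around $z$. Choose a continuity point $r>0$ of $r\mapsto\D(U_r)$ with $0<\D(U_r)<\min(1,\eps)$. Then there are an integer $\ell$ and radii $r_-<r<r_+$ such that $\D(U_{r_+})<1$ and
\[
1/c'<\ell\,\D(U_{r_-})\le\ell\,\D(U_{r_+})<1/c .
\]
Let $g$ be a Lipschitz function with values in $[0,1]$ that is $0$ on $U_{r_-}$ and $1$ outside $U_{r_+}$. Let $\tau$ be the maximum, over induced paths on $\ell$ vertices, of
\[
\min\{g(\chi(v)): v\text{ is off the path and adjacent to it}\}.
\]
An empty minimum is $1$ and an empty maximum is $0$. This is an $\LMean$-free term.

On the sparse subsequence, let color $1$ be $U_{r_+}$ and color $2$ its complement. Take a path on $\ell$ vertices of color $2$, with every pair $(a,1)$ pinned at $0$. Its mean is $\Theta(nd^{\ell-1}e^{-\ell\D(U_{r_+})d})\to\infty$, so a.a.s.\ $\tau=1$.

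On the dense subsequence, let color $1$ be $U_{r_-}$. If $\tau>0$, some induced path on $\ell$ vertices has $\deg_1(a)\le2$ at all its vertices. Then $\sum_aJ(\deg(a)/d)\ge\ell\,\D(U_{r_-})-o(1)$, contrary to Lemma~\ref{lem:typical}(d). So a.a.s.\ $\tau=0$, and $\tau$ does not converge.

\textbf{Finite support with at least two points.}
Here we may assume that the original $p$ tends to $0$. Let color $1$ be one point of $F$ and color $2$ the rest. For $0<x\le q_1$ put
\[
Q(x)=x\log\frac{x}{q_1}+(1-x)\log\frac{1-x}{q_2},\qquad I(x)=1-e^{-Q(x)} .
\]
The function $I$ is continuous and strictly decreasing, with $I(q_1)=0$. Since
\[
J\bigl(t(x,1-x)\bigr)=t\log t+tQ(x)-t+1,
\]
the minimum of $J(y)$ subject to $y_1\le x|y|$ is $I(x)$. It is attained at $y=e^{-Q(x)}(x,1-x)$. Choose an integer $\ell$ and $0<x_-<x_+<q_1$ with
\[
1/c'<\ell I(x_+)<\ell I(x_-)<1/c .
\]
Let $\tau$ be the minimum, over induced paths $u_1,\dots,u_\ell$, of
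\[
\max_{t}\ \LMean_{vEu_t}\,[v\text{ has color }1],
\]
with value $1$ if there is no such path.

On the dense subsequence, Lemma~\ref{lem:typical}(d) gives $\tau>x_+$ a.a.s. On the sparse subsequence, let $y$ be the minimizer for $x_-$. Take a path on $\ell$ vertices with every pair $(a,i)$ pinned at $\lfloor y_id\rfloor$. Since $y_1<q_1$, this is a pattern when $\gamma$ is small. Its mean is $n\exp(-\ell I(x_-)d+o(d))\to\infty$, so a.a.s.\ $\tau\le x_-+o(1)$. Again $\tau$ does not converge. This proves (C3) and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} leaves only resonant sequences undecided. They cannot simply be added to part (ii). For rational $\alpha\in(0,1)$, the sequence $n^{-\alpha}$ satisfies (C1)--(C4), yet first-order convergence fails \cite{ss}.

Nor does resonance always prevent convergence. Continuous functions on a compact box form a separable space, so some countable set of closed terms approximates all closed terms uniformly. By a diagonal argument, choose irrationals $\alpha_l\downarrow\alpha$ such that, for each term in this set, its limits at $p=n^{-\alpha_l}$ converge as $l\to\infty$. If $l(n)\to\infty$ slowly enough, then $p=n^{-\alpha_{l(n)}}$ is resonant and obeys the strong law.

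A classification of resonant sequences would therefore need a criterion of a different kind. The first-order theory of this range is already intricate \cite{ls}. A natural next case is $n^ap^b\sim C\log n$. There, extensions with prescribed features can be missing over a few tuples, much as neighbors with prescribed features are missing at a few vertices when $np\sim c\log n$.

We have also not considered rates of convergence, the complexity of computing limits, or the summation aggregate of \cite{bz}.

\begin{thebibliography}{99}
\bibitem{abcf} S. Adam-Day, M. Benedikt, \.I. \.I. Ceylan and B. Finkelshtein. Almost surely asymptotically constant graph neural networks. NeurIPS 2024. arXiv:2403.03880.
\bibitem{abl} S. Adam-Day, M. Benedikt and A. Larrauri. Convergence laws for extensions of first-order logic with averaging. LICS 2025. arXiv:2504.14270.
\bibitem{bz} M. Benedikt and M. Zhukovskii. A logical approach to concentration. arXiv:2602.17752, 2026.
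\bibitem{bollobas} B. Bollob\'as. \emph{Random Graphs}. Second edition, Cambridge University Press, 2001.
\bibitem{fagin} R. Fagin. Probabilities on finite models. \emph{J. Symbolic Logic} 41 (1976), 50--58.
\bibitem{gaifman} H. Gaifman. On local and non-local properties. In \emph{Proceedings of the Herbrand Symposium}, North-Holland, 1982.
\bibitem{glebskii} Y. V. Glebskii, D. I. Kogan, M. I. Liogonkii and V. A. Talanov. Range and degree of realizability of formulas in the restricted predicate calculus. \emph{Cybernetics} 5 (1969).
\bibitem{hardy} G. H. Hardy. \emph{Orders of Infinity}. Cambridge University Press, 1910.
\bibitem{hofstad} R. van der Hofstad. \emph{Random Graphs and Complex Networks}, Volume 2. Cambridge University Press, 2024.
\bibitem{jlr} S. Janson, T. \L uczak and A. Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{kw} V. Koponen and F. Weitk\"amper. Asymptotic elimination of partially continuous aggregation functions in directed graphical models. arXiv:2106.10122.
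\bibitem{ls} T. \L uczak and J. Spencer. When does the zero-one law hold? \emph{J. Amer. Math. Soc.} 4 (1991), 451--468.
\bibitem{lynch} J. F. Lynch. Probabilities of sentences about very sparse random graphs. \emph{Random Structures Algorithms} 3 (1992).
\bibitem{rv} A. Ruci\'nski and A. Vince. Strongly balanced graphs and random graphs. \emph{J. Graph Theory} 10 (1986).
\bibitem{saldanha} N. C. Saldanha and M. Telles. Spaces of completions of elementary theories and convergence laws for random hypergraphs. arXiv:1602.06537.
\bibitem{ss} S. Shelah and J. Spencer. Zero-one laws for sparse random graphs. \emph{J. Amer. Math. Soc.} 1 (1988), 97--115.
\bibitem{counting} J. Spencer. Counting extensions. \emph{J. Combin. Theory Ser. A} 55 (1990).
\bibitem{strange} J. Spencer. \emph{The Strange Logic of Random Graphs}. Springer, 2001.
\bibitem{st} J. Spencer and L. Thoma. On the limit values of probabilities for the first order properties of graphs. DIMACS Technical Report 97-35, 1997.
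\end{thebibliography}

\appendix

\section{Counting Extensions: Proof of Lemma~\ref{lem:ext}}\label{app:ext}

Write $\mu(C/A)=n^{|C\setminus A|}p^{e(C/A)}=n^{\delta(C/A)+o(1)}$. For $A\subsetneq C\subseteq B$ we have
\begin{equation}\label{eq:omega}
\mu(C/A)/\log n\to\infty .
\end{equation}
This is clear if $\delta(C/A)>0$. If $\delta(C/A)=0$, then $\alpha=a/b$ in lowest terms, and $\mu(C/A)$ is a positive integer power of $n^ap^b$. So \eqref{eq:omega} follows from non-resonance.

\paragraph{Upper bound}
Fix $g$, let $X$ count its extensions, and choose $h$ extensions one after another. For each of them, let $C\supseteq A$ be the set of vertices of $B$ that it maps into $g(A)$ or into an earlier image. The edges of $B$ not inside $C$ are mapped to new pairs. Hence
\[
\Ex X^h=O\Bigl(\max_{A\subseteq C\subseteq B}\mu(B/C)^h\Bigr)=O\bigl(\mu(B/A)^h\bigr).
\]
By Markov's inequality, $\Pp(X>n^{\delta(B/A)+\eps})\le n^{-h\eps+o(1)}$. Take $h>|A|/\eps$ and a union bound over $g$.

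\paragraph{Lower bound}
Condition on a coloring in which each class has size $\Theta(n)$. The number $X$ of colored extensions of $g$ then has mean $\Theta(\mu(B/A))$. If $e(B/A)=0$, it is deterministic. Otherwise we use Janson's inequality \cite[Theorem 2.14]{jlr}:
\[
\Pp(X\le\Ex X/2)\le\exp\bigl(-(\Ex X)^2/(8\bar\Delta)\bigr).
\]
Here $\bar\Delta$ is the expected number of ordered pairs of colored extensions, equal or not, that share a required edge. Such a pair overlaps outside $A$, so
\[
\bar\Delta=O\Bigl(\mu(B/A)\max_{A\subsetneq C\subseteq B}\mu(B/C)\Bigr)
=O\Bigl(\mu(B/A)^2\big/\min_{A\subsetneq C\subseteq B}\mu(C/A)\Bigr).
\]
By \eqref{eq:omega}, the failure probability is $n^{-\omega(1)}$. A union bound over $g$ finishes the proof. \qed

\section{Degrees and Cycles: Proof of Lemma~\ref{lem:typical}}\label{app:typical}

Given the coloring and a set $U$ of bounded size, the numbers of neighbors of each color outside $U$, for the different vertices of $U$, are independent binomial variables. Let $Z$ be one of them, for color $i$. Since $d=n^{o(1)}$, uniformly over integers $0\le x=O(d)$ we have
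\begin{equation}\label{eq:poisson}
\Pp(Z=x)=(1+o(1))\,\Pp(\Po(q_id)=x)=\exp\bigl(-dq_i\,\varphi(x/(q_id))+o(d)\bigr).
\end{equation}
By Chernoff's bound, a vertex is non-central with probability $e^{-\Omega(d)}$. This remains true after conditioning on a bounded number of its potential edges.

The expected number of subgraphs forbidden in (a) is $d^{O(1)}(1/n+e^{-\Omega(d)})=o(1)$. The same expression bounds the probability that a given vertex violates (b), so (b) follows from Markov's inequality.

For (c), a colored cycle of length $l$ has $\Theta(d^l)$ copies in expectation. The intersection of two distinct copies that share an edge is a forest, so such pairs contribute $d^{O(1)}/n=o(1)$ to the variance. Chebyshev's inequality applies.

For (d), Chernoff's bound gives maximum degree $O(d)$. There are then $d^{O(1)}$ possible assignments of degree vectors $x(a)$ to a tree on at most $\ell$ vertices. By \eqref{eq:poisson} and the uniform continuity of $J$ on bounded sets, the expected number of induced trees with a given assignment is at most
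\[
n\exp\Bigl(-d\sum_aJ(x(a)/d)+o(d)\Bigr).
\]
If the sum exceeds $1/c_0+\eps$, this is at most $e^{-\eps d+o(d)}$. Summing over assignments proves (d). \qed

\section{Counting Patterns: Proof of Lemma~\ref{lem:patterns}}\label{app:patterns}

\paragraph{Part (a)}
There are $\Theta(n^{|T|})$ color-preserving placements of $T$. Each induces $T$ with probability $(1+o(1))p^{|T|-1}$. Apply \eqref{eq:poisson} to the pinned pairs. Each unpinned condition holds with probability $1-o(1)$. A copy arises from between $1$ and $|T|!$ placements, which gives the first formula.

Now let $P$ be bounded. In any copy, the pinned pairs are exactly those whose degrees lie outside $\Gamma_i$. So each copy arises from exactly $|\mathrm{Aut}(P)|$ placements, and non-isomorphic bounded patterns have no common copy. Substituting the Poisson probabilities gives $\mu(P)\sim\theta_P\lambda_{w,s}$. Each of the $|T|\le s+1$ vertices contributes to $w$ the measure of a set of colors, so $w\in W_s$.

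\paragraph{Part (b)}
Suppose that clean copies $A$ and $A'$ are within distance $\rho-L$. Then $A'$ is a subtree of the tree $N_\rho(A)$. Its leaves are not central, so they lie in $A$. As $A$ is also a subtree, $A'\subseteq A$. By symmetry $A=A'$.

\paragraph{Part (c)}
Fix patterns $P_1,\dots,P_h$, not necessarily distinct, and placements of them on disjoint sets with union $U$. Let $\mathcal E$ be the event that all placements are copies and that no edge joins two of them. By \eqref{eq:poisson}, $\Pp(\mathcal E)$ is $1+o(1)$ times the product of the individual probabilities.

We claim that, given $\mathcal E$, all the copies are clean with probability $1-o(1)$. With conditional probability $1-o(1)$, all degrees in $U$ are $O(d)$. Condition on the degree vectors in $U$. The neighborhoods outside $U$ are then independent uniformly random subsets of the color classes, of the prescribed sizes. They are disjoint with probability $1-O(d^2/n)$. Let $Z$ be their union.

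The graph $G-U$ is unaffected by this conditioning. If the neighborhoods are disjoint and some copy is not clean, then $G-U$ contains one of the following:
\begin{itemize}
\item a path of length at most $2\rho$ between distinct vertices of $Z$;
\item a cycle of length at most $2\rho$ within distance $\rho$ of $Z$;
\item a path of length less than $\rho$, possibly zero, from $Z$ to a vertex that is non-central in $G$.
\end{itemize}
The expected number of these is $d^{O(1)}(1/n+e^{-\Omega(d)})=o(1)$. This proves the claim. The case $h=1$ shows that the expected number of copies that are not clean is $o(\mu(P))$.

By (b), distinct clean copies are disjoint and have no edges between them. Let $X_l$ count the clean copies of $P_l$, where the $P_l$ now have no common copies. Summing over placements gives, for all fixed $h_l$, the factorial moments
\[
\Ex\prod_l(X_l)_{h_l}=(1+o(1))\prod_l\mu(P_l)^{h_l}.
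\]
If $\mu(P_l)\to\infty$, Chebyshev's inequality gives $X_l=\omega(1)$. If the means have finite limits, the method of moments gives independent Poisson limits. \qed

\end{document}
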